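\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Open Problem}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\fore}{fore}
\DeclareMathOperator{\aft}{aft}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\SSYT}{SSYT}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
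\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\KF}{\mathrm{KF}}

\title{Limit laws for Kostka--Foulkes polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Billey--Konvalinka--Swanson and Billey--Swanson found limit laws for the
coefficients of $q$-hook formulas by reading cumulants off of product
formulas. We treat the Kostka--Foulkes polynomials $K_{\lambda\mu}(q)$,
which include the $q$-hook length formula but have no product formula in
general. We prove that their coefficients are asymptotically normal
whenever $\max\{\lambda_1,\lambda_1'\}\,\mu_1^{1+\epsilon}\leq
c_\epsilon|\lambda|$. No regularity is required of $\lambda$ or $\mu$, and
the condition is sharp up to the constant and the factor $\mu_1^\epsilon$.
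For rectangular $\mu$ we remove that factor and obtain a central limit
theorem, with explicit variance, for Kostant's generalized exponents. The
proof rests on two theorems of Lee--Yang type. The first gives a zero-free
polydisc of optimal order for every Schur function in power-sum
coordinates. The second shows that symmetric functions with large enough
zero-free polydiscs cannot be orthogonal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

The \textit{Kostka number} $K_{\lambda\mu}$ counts the set
$\SSYT(\lambda,\mu)$ of semistandard tableaux of shape $\lambda$ and content
$\mu$, where $\lambda$ and $\mu$ are partitions of $n$. Its standard
$q$-analogue is the \textit{Kostka--Foulkes polynomial}. By a theorem of
Lascoux--Sch\"utzenberger \cite{LS}, this is the generating function of the
\textit{charge} statistic,
\[
  K_{\lambda\mu}(q)=\sum_{T\in\SSYT(\lambda,\mu)}q^{\charge(T)}.
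\]
These polynomials are Lusztig's $q$-analogues of weight multiplicities in
type $A$. Up to reversing the coefficients, they are also affine
Kazhdan--Lusztig polynomials \cite{Lus} and the graded multiplicities of
irreducible $S_n$-modules in the cohomology of Springer fibers \cite{GP}.
When $\mu=(1^n)$ one recovers the $q$-hook length formula,
\begin{equation}\label{eq:hook}
  K_{\lambda,(1^n)}(q)=\sum_{T\in\SYT(\lambda')}q^{\maj(T)}
  =q^{\sum_i(i-1)\lambda_i'}\frac{[n]_q!}{\prod_{u\in\lambda}[h_u]_q}.
\end{equation}

Billey--Konvalinka--Swanson \cite{BKS} showed that the coefficients of
\eqref{eq:hook} are asymptotically normal exactly when
$\aft(\lambda)\coloneqq n-\max\{\lambda_1,\lambda_1'\}$ tends to infinity.
M\'eliot--Nikeghbali \cite{MN} later obtained rates and large deviations.
Billey--Swanson \cite{BS} studied the $q$-hook-content formula and the
$q$-hook formula for forests. They proposed viewing each family of
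standardized distributions as a metric space and asking for its closure.
All of these arguments begin with a quotient of $q$-integers, which yields
an exact formula for every cumulant.

The present work takes up the same question for Kostka--Foulkes polynomials
of general content, where that starting point is missing. Already
$K_{(4,2),(2,2,1,1)}(q)=2q^3+q^4+q^5$ is not palindromic and has non-zero
roots off the unit circle. Beyond \eqref{eq:hook}, the closest limit
theorems we know of are those of Kousidis--Schulte-Geers \cite{KS} for
graded characters of $\mathfrak{sl}_2$ fusion products, and of
Harris--Rahmoeller--Schneider \cite{HRS} for the $q$-analogue of Kostant's
partition function at special weights such as the highest root. The mean
charge for one family of shapes is estimated in \cite[\S7E]{Webs}.

Our strategy has three steps. First, we show that Schur functions have no
zeros in a large polydisc, and that this property forces certain inner
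products to be non-zero. Second, we use this to bound the cumulants of
charge on tableaux of a fixed shape, and to compare them with the cumulants
of charge on words. Third, we bound the variance of charge on words from
below.

\subsection{Kostka--Foulkes polynomials}\label{ssec:intro:KF}

Let $\cX_{\lambda\mu}$ be the charge of a uniformly random tableau in
$\SSYT(\lambda,\mu)$. Let $\cY_\mu$ be the charge of a uniformly random word
of content $\mu$, whose generating function is
\[
  W_\mu(q)\coloneqq\sum_{\lambda\vdash n}f^\lambda K_{\lambda\mu}(q),
  \qquad f^\lambda\coloneqq\#\SYT(\lambda).
\]
We write $\cX^*$ for $\cX$ shifted and scaled to have mean $0$ and variance
$1$, and $\Rightarrow$ for convergence in distribution. As in \cite{BS}, we
suppress the index when working with sequences of partitions. The relevant
statistic on shapes is the complement of $\aft$,
\[
  \fore(\lambda)\coloneqq\max\{\lambda_1,\lambda_1'\}\geq\sqrt n.
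\]

\begin{Theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $c_\epsilon>0$ with the following
property. Let $\lambda$ and $\mu$ be sequences of partitions of $n$ with
$n\to\infty$ and
\begin{equation}\label{eq:hypothesis}
  \fore(\lambda)\,\mu_1^{1+\epsilon}\leq c_\epsilon n.
\end{equation}
Then $\cX_{\lambda\mu}^*\Rightarrow\cN(0,1)$. Moreover, both
$\bE[\cX_{\lambda\mu}]/\bE[\cY_\mu]$ and
$\Var[\cX_{\lambda\mu}]/\Var[\cY_\mu]$ are
$1+O_\epsilon(\fore(\lambda)\mu_1^{1+\epsilon}/n)$.
\end{Theorem}

The shapes need not converge after scaling, and the parts of $\mu$ may be
spread over many scales. With probability tending to $1$, a uniformly random
or Plancherel random partition has $\fore(\lambda)=O(\sqrt n\log n)$. For such
shapes $K_{\lambda\mu}(q)$ vanishes unless $\mu_1\leq n^{1/2+o(1)}$, so the
exponent $1/2$ in the next statement cannot be increased.

\begin{Corollary}\label{cor:balanced}
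Fix $\delta>0$. If $n\to\infty$ and $\fore(\lambda)\leq n^{1/2+o(1)}$, then
$\cX_{\lambda\mu}^*\Rightarrow\cN(0,1)$ for every sequence $\mu$ with
$\mu_1\leq n^{1/2-\delta}$.
\end{Corollary}

\begin{Example}\label{ex:adjoint}
Let $1\leq k<m$, $\lambda=(k+1,k^{m-2},k-1)$, and $\mu=(k^m)$. This is the
zero weight space of the adjoint representation of $\mathrm{SL}_m$, so
$K_{\lambda\mu}(q)=q[m-1]_q$ and the limit law as $m\to\infty$ is uniform.
Here $\fore(\lambda)\mu_1\leq n$. Hence \eqref{eq:hypothesis} cannot be
weakened to $\fore(\lambda)\mu_1\leq n$, whatever the order of growth of
$\mu_1<\sqrt n$.
\end{Example}

Following \cite{BS}, let $\bfM_{\KF}$ be the set of all standardized
distributions $\cX_{\lambda\mu}^*$ with the L\'evy metric. Let
$\bfM_{\epsilon\KF}$ be the subset coming from pairs which satisfy
\eqref{eq:hypothesis}.

\begin{Corollary}\label{cor:closure}
For every $\epsilon>0$, the closure
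$\overline{\bfM_{\epsilon\KF}}=\bfM_{\epsilon\KF}\sqcup\{\cN(0,1)\}$ is
compact, and its only limit point is $\cN(0,1)$.
\end{Corollary}

We do not determine all of $\overline{\bfM_{\KF}}$, which is uncountable by
Remark~\ref{rem:dustpan}. In particular, our method says nothing about
shapes with a row or column longer than $c_\epsilon n$, which \cite{BKS}
does handle when $\mu=(1^n)$.

\subsection{Generalized exponents}\label{ssec:intro:exponents}

When $\mu=(k^m)$ is a rectangle, $K_{\lambda\mu}(q)$ lists the degrees in
which the irreducible $\mathrm{SL}_m$-module of highest weight $\lambda$
occurs in the coordinate ring of the nilpotent cone \cite{Kos,Hes}. These
degrees are Kostant's \textit{generalized exponents}. In this case we remove
the factor $\mu_1^\epsilon$ and compute the variance. Set
\[
  v_k\coloneqq 8\cdot\frac{27^k\,k!^3}{(3k)!}
  -9\left(\frac{4^k\,k!^2}{(2k)!}\right)^2+1,
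\]
so that $v_1=1$, $v_2=9/5$, and $v_k\sim(16/\sqrt3-9)\pi k$ by Stirling's
formula.

\begin{Theorem}\label{thm:exponents}
There is a constant $c>0$ with the following property. Let $m\to\infty$, let
$k\geq1$ vary arbitrarily, and let $\lambda\vdash km$ satisfy
$\fore(\lambda)\leq cm$. Then $\cX_{\lambda,(k^m)}^*\Rightarrow\cN(0,1)$, and
\[
  \Var[\cX_{\lambda,(k^m)}]
  =\frac{v_k\,m^3}{36}\left(1+O\left(\frac{\fore(\lambda)}{m}\right)\right).
\]
\end{Theorem}

By Example~\ref{ex:adjoint}, this is false for $c=1$.

\subsection{Zeros of symmetric functions}\label{ssec:intro:zeros}

We regard a symmetric function with complex coefficients as a polynomial in
the power sums $p_1,p_2,\ldots$, which may be given arbitrary complex values.

\begin{Definition}\label{def:stable}
Let $w>0$. A homogeneous symmetric function is \textit{$w$-stable} if it is
non-zero whenever $p_1=1$ and $|p_k|\leq w^{1-k}$ for all $k\geq2$.
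\end{Definition}

Setting $p_k=x^{k-1}$ in the Schur function $s_\lambda$ gives
$\frac{f^\lambda}{n!}\prod_{u\in\lambda}(1+c_ux)$ by the hook-content
formula, where $c_u$ is the content of the cell $u$. Thus $s_\lambda$ is not
$w$-stable if $w\leq\fore(\lambda)-1$. Up to a constant, this one curve
predicts the size of the whole zero-free polydisc.

\begin{Theorem}\label{thm:schur}
There is an absolute constant $C_0$ such that $s_\lambda$ is
$C_0\fore(\lambda)$-stable for every non-empty partition $\lambda$.
\end{Theorem}

Let $\langle\cdot,\cdot\rangle$ be the bilinear extension of the Hall inner
product.

\begin{Theorem}\label{thm:hall}
Let $f$ and $g$ be homogeneous symmetric functions of degree $n$. If $f$ is
$v$-stable, $g$ is $w$-stable, and $vw\leq n/512$, then
$\langle f,g\rangle\neq0$.
\end{Theorem}

\begin{Remark}
Deducing a central limit theorem from a zero-free region is a classical idea
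from statistical mechanics; see \cite{LPRS,MS}. Theorem~\ref{thm:hall} is
built from the composition theorems of Grace, Szeg\H{o}, and Asano.
Theorem~\ref{thm:schur} starts from the character formula of Stanley and
F\'eray, in the form used by F\'eray--\'Sniady \cite{FS} to bound characters.
It is an analogue for Schur functions of the non-vanishing problem for the
Harish-Chandra--Itzykson--Zuber integral considered in \cite{GGN}. For
recent applications of character estimates to Kronecker coefficients, see
\cite{Slo,Kron}.
\end{Remark}

\subsection{Paper organization}

Section~\ref{sec:background} collects the results we need from the
literature. Section~\ref{sec:stable} proves Theorems~\ref{thm:schur}
and~\ref{thm:hall}. Section~\ref{sec:cumulants} bounds the cumulants of
$\cX_{\lambda\mu}$, and Section~\ref{sec:variance} bounds the variance of
$\cY_\mu$. The limit laws are deduced in Section~\ref{sec:limits}, and
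Section~\ref{sec:future} lists open questions.

\section{Background}\label{sec:background}

\subsection{Asymptotic distributions}

Let $P(q)$ be a non-zero polynomial with non-negative coefficients, and let
$\cX$ have probability generating function $P(q)/P(1)$. The
\textit{cumulants} $\kappa_r$ and \textit{factorial cumulants} $\gamma_r$ of
$\cX$ are the $r$th derivatives at $t=0$ of $\log P(e^t)$ and $\log P(1+t)$,
respectively. They are related by
\begin{equation}\label{eq:stirling}
  \kappa_r=\sum_{s=1}^rS(r,s)\gamma_s,
\end{equation}
where the $S(r,s)$ are Stirling numbers of the second kind. The mean of $\cX$
is $\kappa_1$ and its variance is $\kappa_2$. By the method of moments
\cite[Thm.~30.2]{Bil}, a sequence $\cX$ satisfies $\cX^*\Rightarrow\cN(0,1)$
provided that $\kappa_r/\kappa_2^{r/2}\to0$ for each $r\geq3$.

\subsection{Symmetric functions and Kostka--Foulkes polynomials}

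We follow \cite{Mac}. Write $\bh_a$ for the complete homogeneous symmetric
function, with $\bh_a=0$ for $a<0$, and put $\bh_\nu=\prod_i\bh_{\nu_i}$. The
monomials $\prod_kp_k^{\alpha_k}$ are orthogonal for the Hall inner product,
with squared norms $\prod_kk^{\alpha_k}\alpha_k!$.

Throughout, $m$ is the number of parts of $\mu$. For $i<j$, the raising
operator $R_{ij}$ adds $1$ to the $i$th entry of an index vector and subtracts
$1$ from the $j$th entry. By \cite[I.3 and III.(6.3)]{Mac},
\[
  Q'_\mu(q)\coloneqq\sum_\lambda K_{\lambda\mu}(q)s_\lambda
  =\prod_{1\leq i<j\leq m}\frac{1-R_{ij}}{1-qR_{ij}}\,\bh_\mu.
\]
Here the product is expanded as a power series, and each monomial then acts
on the index $\mu$. Put $\Xi_{ij}\coloneqq R_{ij}+R_{ij}^2+\cdots$. At $q=1+t$
the factor indexed by $i<j$ equals $(1-t\Xi_{ij})^{-1}$, so
\begin{equation}\label{eq:graphs}
  Q'_\mu(1+t)=\sum_Gt^{|G|}\,\Xi^G\bh_\mu.
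\end{equation}
The sum is over loopless multigraphs $G$ on $[m]$, $|G|$ is the number of
edges, and $\Xi^G$ is the product of the $\Xi_{ij}$ over the edges, with
multiplicity.

We have $W_\mu(q)=\langle p_1^n,Q'_\mu(q)\rangle$ and
$\langle p_1^n,\bh_\nu\rangle=n!/\prod_i\nu_i!$. The linear term of
\eqref{eq:graphs} therefore gives
\begin{equation}\label{eq:mean}
  \bE[\cY_\mu]=\sum_{i<j}e(\mu_i,\mu_j),\qquad
  e(a,b)\coloneqq\sum_{u=1}^b\frac{a!\,b!}{(a+u)!\,(b-u)!}
  \quad(a\geq b\geq0).
\end{equation}
We extend $e$ by $e(b,a)=e(a,b)$. Equivalently, $W_\mu(q)$ is the coefficient
of the Hall--Littlewood function $P_\mu$ in $p_1^n$. The Pieri rule
\cite[III.(3.2)]{Mac} then gives the recursion
\begin{equation}\label{eq:pieri}
  W_\mu(q)=\sum_a[m_a]_q\,W_{\mu^{(a)}}(q),
\end{equation}
which also appears in \cite{GP}. Here $a$ runs over the distinct parts of
$\mu$, $m_a$ is the multiplicity of $a$, and $\mu^{(a)}$ is obtained by
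replacing one part $a$ with $a-1$.

\subsection{Characters and maps}

For a partition $\kappa$ of $N$ and $\pi\in S_k$, let
$\Ch_\pi(\kappa)\coloneqq(N)_k\,\chi^\kappa(\pi)/f^\kappa$, where
$(N)_k=N(N-1)\cdots(N-k+1)$. This is $0$ when $k>N$. For
$\sigma_1,\sigma_2\in S_k$, let $N^\kappa(\sigma_1,\sigma_2)$ be the number of
functions from $[k]$ to the cells of $\kappa$ which send each cycle of
$\sigma_1$ into one column and each cycle of $\sigma_2$ into one row.

\begin{Theorem}[Stanley--F\'eray formula, {\cite[Thm.~2]{FS}}]\label{thm:SF}
For all $\kappa$ and $\pi\in S_k$,
\[
  \Ch_\pi(\kappa)=\sum_{\sigma_1\sigma_2=\pi}
  \sgn(\sigma_1)N^\kappa(\sigma_1,\sigma_2).
\]
\end{Theorem}

The statement in \cite{FS} assumes $k\leq N$, but their cancellation argument
also covers $k>N$. In that case each function is invariant under some
transposition $s$, and
$(\sigma_1,\sigma_2)\mapsto(\sigma_1s,s\sigma_2)$ cancels its contribution.

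Call a pair $(\sigma_1,\sigma_2)\in S_k^2$ \textit{transitive} if it generates
a transitive group. Transitive pairs correspond $(k-1)!$-to-one to rooted
bipartite maps with $k$ edges on oriented surfaces \cite[Ch.~1]{LZ}. Writing
$\cyc$ for the number of cycles, the genus $g$ is given by
\begin{equation}\label{eq:euler}
  \cyc(\sigma_1)+\cyc(\sigma_2)+\cyc(\sigma_1\sigma_2)=k+2-2g,
\end{equation}
so $0\leq2g<k$. We need only a crude count, which comes from the standard
tree--cotree decomposition.

\begin{Lemma}\label{lem:maps}
At most $(k-1)!\,81^k(2k)^{2g}$ transitive pairs in $S_k^2$ have genus $g$.
\end{Lemma}

\begin{proof}
We encode a rooted map of genus $g$ with $k$ edges. Deleting the edges dual to
a spanning tree of the dual map leaves a one-face map of genus $g$. The deleted
edges are disjoint chords of its face. Walk around that face from the root,
writing a parenthesis for each end of a deleted edge and a dot for each side
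of a remaining edge. This word of length $2k$ and the one-face map determine
the original map.

The one-face map consists of a spanning tree and $2g$ further edges. Walk
around the tree, writing a parenthesis for each side of a tree edge and a dot
for each end of another edge. The length of this second word is the number of
dots in the first. Together with a matching of its $4g$ dots, it determines
the one-face map. There are at most $3^{2k}$ choices for each word and at most
$(4g)^{2g}\leq(2k)^{2g}$ matchings.
\end{proof}

\subsection{Polynomials without zeros in a polydisc}

The next two lemmas are known, and we recall their short proofs. The first is
the multivariate Schur--Szeg\H{o} composition theorem; see \cite{Asa,Hin,BB}.

\begin{Lemma}\label{lem:szego}
Let $F=\sum F_\alpha z^\alpha$ and $G=\sum G_\alpha z^\alpha$ have degree at
most $n$ in each variable. Suppose they have no zeros in the closed polydiscs
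about $0$ with radii $(r_k)$ and $(r_k')$, respectively. Then
\[
  F\star G\coloneqq\sum_\alpha
  \frac{F_\alpha G_\alpha}{\prod_k\binom n{\alpha_k}}\,z^\alpha
\]
has no zeros in the closed polydisc with radii $(r_kr_k')$.
\end{Lemma}

\begin{proof}
Rescale so that all radii are $1$. Polarize $F$ by replacing $z_k^j$ with
$e_j(x_{k1},\ldots,x_{kn})/\binom nj$, and polarize $G$ likewise in variables
$y_{ki}$. By the Grace--Walsh--Szeg\H{o} theorem, the product of the two
polarizations has no zeros in the closed unit polydisc.

If $A+Bx+Cy+Dxy$ has no zeros with $|x|,|y|\leq1$, then setting $x=y$ shows
that $|A|>|D|$. So $A+Dz$ has no zeros with $|z|\leq1$. Apply this contraction
to each pair $(x_{ki},y_{ki})$ in turn, and then set each new variable $z_{ki}$
equal to $z_k$. The result is $F\star G$.
\end{proof}

The second is a form of the Gruber--Kunz criterion \cite{GK}.

\begin{Lemma}\label{lem:polymer}
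Let $a_S\in\bC$ be given for each non-empty $S\subseteq[m]$, and suppose
$\sum_{S\ni i}2^{|S|}|a_S|\leq1$ for every $i$. Then
$\sum\prod_ja_{S_j}\neq0$, where the sum is over all families $\{S_j\}$ of
pairwise disjoint non-empty subsets of $[m]$, including the empty family.
\end{Lemma}

\begin{proof}
Let $Z_U$ be the sum over families of subsets of $U$, so $Z_\varnothing=1$. We
claim $|Z_U|\geq\frac12|Z_{U\setminus i}|$ for $i\in U$. By induction on $|U|$,
we have $|Z_{U\setminus S}|\leq2^{|S|-1}|Z_{U\setminus i}|$ whenever
$i\in S\subseteq U$. The claim now follows from
$Z_U=Z_{U\setminus i}+\sum_{i\in S\subseteq U}a_SZ_{U\setminus S}$.
\end{proof}

\subsection{Notation for approximations}

The letters $c$ and $C$ denote positive constants which may change from line
to line. They depend only on their subscripts. We write $A\asymp B$ if
$cB\leq A\leq CB$.

\section{Stable symmetric functions}\label{sec:stable}

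\subsection{The Hall inner product}

We obtain the Hall inner product from three applications of
Lemma~\ref{lem:szego}.

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Let $F$ and $G$ be the polynomials in $z_2,\ldots,z_n$ obtained from $f$ and
$g$ by setting $p_1=1$ and $p_k=z_k$. By orthogonality of the power sums,
\begin{equation}\label{eq:hall}
  \langle f,g\rangle=\sum_{j=0}^n(n-j)!\,b_j,\qquad\text{where}\qquad
  b(t)=\sum_{j=0}^nb_jt^j\coloneqq
  \sum_\alpha F_\alpha G_\alpha\prod_{k\geq2}\alpha_k!\,(kt^k)^{\alpha_k}.
\end{equation}

Let $\Lambda(z)\coloneqq\sum_j\binom nj^2j!\,z^j=n!\,z^nL_n(-1/z)$, where $L_n$
is the Laguerre polynomial. The zeros of $L_n$ lie in $(0,4n)$
\cite[\S6.31]{Sze}, so $\Lambda$ has no zeros with $|z|\leq1/(4n)$. By
Lemma~\ref{lem:szego},
\[
  (F\star G)\star\prod_k\Lambda(z_k)
  =\sum_\alpha F_\alpha G_\alpha\prod_k\alpha_k!\,z_k^{\alpha_k}
\]
is non-zero when $|z_k|\leq(vw)^{1-k}/(4n)$ for all $k$. This applies to
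$z_k=kt^k$ with $|t|\leq8/n$, because for $k\geq2$
\[
  4n\cdot k(8/n)^k(vw)^{k-1}=32k(8vw/n)^{k-1}\leq32k\cdot64^{1-k}\leq1.
\]
Hence $b(t)\neq0$ for $|t|\leq8/n$.

Next let $E(t)\coloneqq\sum_j\binom nj(n-j)!\,t^j=n!\sum_{j\leq n}t^j/j!$. For
$|t|\leq n/8$,
\[
  \Big|\sum_{j>n}\frac{t^j}{j!}\Big|\leq\sum_{j>n}(e/8)^j<e^{-n}<|e^t|,
\]
so $E(t)\neq0$. By Lemma~\ref{lem:szego}, $(b\star E)(1)\neq0$. By
\eqref{eq:hall}, this number is $\langle f,g\rangle$.
\end{proof}

\subsection{Schur functions}

Fix $\lambda$ and put $L\coloneqq\fore(\lambda)$. Counting maps controls only
the first $O(L)$ Taylor coefficients of $\log s_\lambda$, whereas $s_\lambda$
may have degree $L^2$. This suffices because the entries of the Jacobi--Trudi
matrix have degree less than $2L$. The coefficients we control will give an
approximate inverse of that matrix.

Fix complex numbers $y_2,y_3,\ldots$ of modulus at most $1$, and specialize
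\begin{equation}\label{eq:specialization}
  p_1=1,\qquad p_k=y_kL^{1-k}t^k\quad(k\geq2).
\end{equation}
For a partition $\kappa$, let $\psi_\kappa(t)$ be the resulting value of
$\frac{|\kappa|!}{f^\kappa}s_\kappa$. It is a polynomial of degree at most
$|\kappa|$ with constant term $1$. Put $\rho\coloneqq1/1296$. On power series
in $t$, define the submultiplicative seminorm
\[
  \Big\|\sum_ku_kt^k\Big\|\coloneqq\sum_{k=0}^{2L}|u_k|\rho^k.
\]

\begin{Lemma}\label{lem:ratio}
Suppose $\tilde\kappa$ can be reached from $\kappa$ in $d$ steps, each adding or
removing one cell, through partitions inside the $2L\times2L$ square. Then
$\|\psi_{\tilde\kappa}/\psi_\kappa\|\leq e^d$.
\end{Lemma}

\begin{proof}
Since $\|e^u\|\leq e^{\|u\|}$, it suffices to show that
$\|\log\psi_{\tilde\kappa}-\log\psi_\kappa\|\leq1$ when $\tilde\kappa$ is
$\kappa$ with one cell added. Put $y_1\coloneqq0$, and let $y_\pi$ be the
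product of the $y_j$ over the cycle lengths $j$ of $\pi$. The Frobenius formula
and Theorem~\ref{thm:SF} give
\begin{align*}
  \psi_\kappa(t)
  &=\sum_{k\geq0}\frac{t^k}{k!}\sum_{\pi\in S_k}
    \Ch_\pi(\kappa)\,y_\pi L^{\cyc(\pi)-k}\\
  &=\sum_{k\geq0}\frac{t^k}{k!}\sum_{\sigma_1,\sigma_2\in S_k}
    \sgn(\sigma_1)N^\kappa(\sigma_1,\sigma_2)\,
    y_{\sigma_1\sigma_2}L^{\cyc(\sigma_1\sigma_2)-k}.
\end{align*}
The summand is multiplicative over the orbits of the group generated by
$\sigma_1$ and $\sigma_2$. By the exponential formula, $\log\psi_\kappa$ is the
same sum restricted to transitive pairs with $k\geq1$.

The difference $N^{\tilde\kappa}(\sigma_1,\sigma_2)-N^\kappa(\sigma_1,\sigma_2)$
counts functions which send some $i\in[k]$ to the new cell. The choice of $i$
fixes the column of one cycle of $\sigma_1$ and the row of one cycle of
$\sigma_2$. The difference is therefore at most
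$k(2L)^{\cyc(\sigma_1)+\cyc(\sigma_2)-2}$. By \eqref{eq:euler} and
Lemma~\ref{lem:maps}, for $1\leq k\leq2L$ the coefficient of $t^k$ in
$\log\psi_{\tilde\kappa}-\log\psi_\kappa$ has modulus at most
\[
  2^k\cdot81^k\sum_{0\leq2g<k}(2k/L)^{2g}\leq(2\cdot81\cdot4)^k=(2\rho)^{-k}.
\]
Multiplying by $\rho^k$ and summing over $k\geq1$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Let $r\leq L$ be the number of rows of $\lambda$, and put
$\ell_i\coloneqq\lambda_i+r-i<2L$. Under \eqref{eq:specialization}, consider the
$r\times r$ matrix
\[
  M_{ib}(t)\coloneqq\ell_i!\,L^{-b}\,\bh_{\ell_i-b}
  \qquad(1\leq i\leq r,\ 0\leq b<r).
\]
By the Jacobi--Trudi identity, $\det M(t)$ is a non-zero constant times
$\psi_\lambda(t)$. Each entry is either $0$ or
$(\ell_i)_bL^{-b}\psi_{(\ell_i-b)}(t)$. So it has degree less than $2L$, and
Lemma~\ref{lem:ratio} with $\kappa=\varnothing$ gives
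$\|M_{ib}\|\leq2^Le^{2L}\leq e^{3L}$.

We first bound the inverse at $t=0$. Since $M_{ib}(0)=(\ell_i)_bL^{-b}$, the
$i$th column of $M(0)^{-1}$ lists the coefficients of the Lagrange polynomial
\[
  P_i(z)\coloneqq\prod_{j\neq i}\frac{z-\ell_j}{\ell_i-\ell_j}
\]
in the basis $(z)_bL^{-b}$. The $\ell_j$ are distinct integers, so for
$0\leq z\leq2L$ we have
\[
  |P_i(z)|\leq\frac{(2L)^{r-1}}{(i-1)!\,(r-i)!}\leq e^{4L}.
\]
The $b$th forward difference of $P_i$ at $0$ thus has modulus at most
$2^be^{4L}$. Newton's interpolation formula gives
$|(M(0)^{-1})_{bi}|\leq(2L)^be^{4L}/b!\leq e^{6L}$.

Next we bound the power series $M(t)^{-1}$. Deleting row $i$ and column $j$
from the Jacobi--Trudi matrix $(\bh_{\lambda_i-i+j})$ leaves the Jacobi--Trudi
matrix of the skew shape
\[
  (\lambda_1+1,\ldots,\lambda_{i-1}+1,\lambda_{i+1},\ldots,\lambda_r)/(1^{j-1}).
\]
By the Pieri rule, this minor is a non-empty sum of Schur functions
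$s_\kappa$. Each such $\kappa$ is reached from $\lambda$ by removing
$\lambda_i$ cells, adding $i-1$ cells, and removing $j-1$ cells, all inside the
$2L\times2L$ square. By Cramer's rule, each entry of $M(t)^{-1}$ is its value at
$t=0$ times a convex combination of the ratios $\psi_\kappa/\psi_\lambda$.
Lemma~\ref{lem:ratio} gives $\|(M^{-1})_{bi}\|\leq e^{6L}e^{3L}=e^{9L}$.

Let $N(t)$ be $M(t)^{-1}$ with all terms of degree greater than $2L$ deleted.
Each entry of $M(t)N(t)-I$ is a polynomial $\sum_{k>2L}u_kt^k$, and
$\sum_k|u_k|\rho^k\leq Le^{3L}e^{9L}$. At $t_0\coloneqq e^{-7}\rho$, each entry
therefore has modulus at most $Le^{12L}e^{-14L}<1/L$. Hence $M(t_0)N(t_0)$ is
invertible, and $\psi_\lambda(t_0)\neq0$.

Since the $y_k$ were arbitrary, $s_\lambda\neq0$ whenever $p_1=1$ and
$|p_k|\leq t_0^kL^{1-k}$ for all $k\geq2$. As $t_0^k\geq t_0^{2(k-1)}$, the
theorem holds with $C_0=t_0^{-2}$.
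\end{proof}

\section{Cumulants of charge on tableaux}\label{sec:cumulants}

The cumulants of a $q$-hook formula involve power sums of hook lengths. For
Kostka--Foulkes polynomials, the following quantities play a similar role.

\begin{Definition}\label{def:Delta}
For real $a,b>0$, let
\[
  d(a,b)\coloneqq\frac{\min\{a,b\}}{|a-b|+\sqrt{\min\{a,b\}}},
\]
and put $d(a,b)\coloneqq0$ if $ab=0$. For $1\leq i\leq m$, let
$\Delta_i\coloneqq\sum_{j\neq i}d(\mu_i,\mu_j)$.
\end{Definition}

Let $\kappa_r^{\lambda\mu}$ and $\kappa_r^\mu$ be the $r$th cumulants of
$\cX_{\lambda\mu}$ and $\cY_\mu$. The goal of this section is the following
estimate.

\begin{Theorem}\label{thm:cumulants}
There is an absolute constant $0<c_0\leq1/2$ with the following property. Let
$\lambda,\mu\vdash n$ and suppose $\theta\coloneqq\fore(\lambda)\mu_1/n\leq c_0$.
Then $K_{\lambda\mu}(1)>0$, and for every $r\geq1$,
\[
  |\kappa_r^{\lambda\mu}|\leq C_r\sum_{i=1}^m\Delta_i^r
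  \qquad\text{and}\qquad
  |\kappa_r^{\lambda\mu}-\kappa_r^\mu|\leq C_r\,\theta\sum_{i=1}^m\Delta_i^r.
\]
\end{Theorem}

\subsection{Estimates for raising operators}

In this subsection, put $\beta\coloneqq1/(1000\mu_1)$ and fix complex values
$p_1=1$ and $|p_k|\leq\beta^{k-1}$. When $p_2=p_3=\cdots=0$, we have
$\bh_a=1/a!$. The next lemma shows that $|\bh_a|$ behaves similarly in general.

\begin{Lemma}\label{lem:h}
We have $\bh_a\neq0$ for $0\leq a\leq3\mu_1$, and the numbers
$\zeta_a\coloneqq|\bh_{a-1}/\bh_a|$ satisfy the following.
\begin{enumerate}
\item[(i)] For $1\leq a\leq3\mu_1$, we have $\zeta_a-\zeta_{a-1}\geq1/2$ and
  $\zeta_a\leq3a/2$.
\item[(ii)] If $1\leq a\leq\mu_1$, $s\geq0$, and $z=\zeta_ae^{-s/\sqrt a}$, then
  $|\bh_{a+u}|\,z^u\leq C_s|\bh_a|$ for all $u\in\bZ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\xi_a\coloneqq\bh_{a-1}/\bh_a$, with $\xi_a\coloneqq0$ for $a\leq0$. We show
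by induction that $\bh_a\neq0$ and
\begin{equation}\label{eq:xi}
  |\xi_a-\xi_{a-1}-1|\leq1/10\qquad(1\leq a\leq3\mu_1).
\end{equation}
Newton's identity $a\bh_a=\sum_{k\geq1}p_k\bh_{a-k}$ reads
\[
  a\bh_a=D_a\bh_{a-1},\qquad
  D_a\coloneqq1+\sum_{k\geq2}p_k\,\xi_{a-1}\cdots\xi_{a-k+1}.
\]
By induction, $|\xi_b|\leq4\mu_1$ and $|\xi_b-\xi_{b-1}|\leq1.1$ for $b<a$. Since
$4\mu_1\beta=0.004$, both $D_a$ and $D_{a-1}$ are within $0.005$ of $1$, and
\[
  |D_a-D_{a-1}|\leq1.1\,\beta\sum_{k\geq2}(k-1)(0.004)^{k-2}\leq2\beta.
\]
So $\bh_a\neq0$ and $\xi_a=a/D_a$. Now \eqref{eq:xi} follows from
\[
  \xi_a-\xi_{a-1}=\frac1{D_a}+(a-1)\frac{D_{a-1}-D_a}{D_aD_{a-1}}.
\]

By \eqref{eq:xi}, $|\xi_a-a|\leq a/10$. Hence $\zeta_a\leq1.1a$ and
$\operatorname{Re}\xi_a\geq\frac9{11}\zeta_a$. For $a\geq2$, projecting $\xi_a$
onto the direction of $\xi_{a-1}$ gives
$\zeta_a-\zeta_{a-1}\geq\frac9{11}-\frac1{10}>\frac12$. Also
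$\zeta_1-\zeta_0=1$. This proves (i).

For (ii), put $A\coloneqq|\bh_a|\zeta_a^a$. Since the $\zeta_b$ increase, we have
$|\bh_b|\zeta_a^b\leq A$ for $b\leq3\mu_1$. The same bound holds for $b>3\mu_1$ by
induction, since Newton's identity gives
\[
  b|\bh_b|\zeta_a^b\leq A\sum_{k\geq1}\beta^{k-1}\zeta_a^k
  \leq2\zeta_aA\leq3\mu_1A.
\]
This proves (ii) for $u\geq0$. For $0\leq l<a$, part (i) gives
$\zeta_{a-l}/\zeta_a\leq1-l/(3a)$. So for $1\leq v\leq a$,
\[
  \frac{|\bh_{a-v}|}{|\bh_a|}\,z^{-v}
  =e^{sv/\sqrt a}\prod_{l=0}^{v-1}\frac{\zeta_{a-l}}{\zeta_a}
  \leq\exp\left(\frac{sv}{\sqrt a}-\frac{v(v-1)}{6a}\right)\leq C_s.
\]
For $v>a$ we have $\bh_{a-v}=0$.
\end{proof}

\begin{Lemma}\label{lem:graph}
Let $G$ be a connected multigraph on a subset of $[m]$ with at most $r$ edges.
Then
\[
  |\Xi^G\bh_\mu|\leq C_r\,|\bh_\mu|\prod_{ij\in G}d(\mu_i,\mu_j).
\]
\end{Lemma}

\begin{proof}
The graph has at most $r+1$ vertices. If $i$ is the $s$th smallest of them, put
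$z_i\coloneqq\zeta_{\mu_i}e^{-s/\sqrt{\mu_i}}$. A term of $\Xi^G\bh_\mu$ is given
by a positive integer $u_\varepsilon$ for each edge $\varepsilon$. It equals
$\bh_{\mu+\nu}$, where an edge $\varepsilon$ with endpoints $i<j$ contributes
$u_\varepsilon$ to $\nu_i$ and $-u_\varepsilon$ to $\nu_j$. By
Lemma~\ref{lem:h}(ii),
\[
  |\bh_{\mu+\nu}|\leq C_r|\bh_\mu|\prod_iz_i^{-\nu_i}
  =C_r|\bh_\mu|\prod_{\varepsilon=\{i<j\}}(z_j/z_i)^{u_\varepsilon}.
\]
Consider an edge with endpoints $i<j$, and put $a=\mu_i\geq b=\mu_j$. By
Lemma~\ref{lem:h}(i),
\[
  \frac{z_i}{z_j}-1\geq\frac{\zeta_a}{\zeta_b}\,e^{1/\sqrt b}-1
  \geq\frac{\zeta_a-\zeta_b}{\zeta_b}+\frac1{\sqrt b}
  \geq\frac{a-b}{3b}+\frac1{\sqrt b}\geq\frac1{3d(a,b)}.
\]
Thus $\sum_{u\geq1}(z_j/z_i)^u\leq3d(a,b)$. Summing over all $u_\varepsilon$ gives
the result.
\end{proof}

\subsection{Truncated Hall--Littlewood functions}

The first $r$ cumulants involve only the graphs in \eqref{eq:graphs} with at
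most $r$ edges. We may therefore discard every graph which has a large
component. Given a variable $t_{ij}$ for each pair $i<j$, define
\[
  Q^{(r)}_\mu(\bt)\coloneqq\sum_G\bt^G\,\Xi^G\bh_\mu,
\]
where $\bt^G\coloneqq\prod_{ij\in G}t_{ij}$ and $G$ runs over the loopless
multigraphs on $[m]$ in which each component has at most $r$ edges. This is a
finite sum, and it is a homogeneous symmetric function of degree $n$.

\begin{Lemma}\label{lem:truncated}
For each $r\geq1$ there is $\delta_r>0$ such that $Q^{(r)}_\mu(\bt)$ is
$1000\mu_1$-stable whenever $|t_{ij}|\leq\delta_r/\max\{\Delta_i,\Delta_j\}$ for
all $i<j$.
\end{Lemma}

\begin{proof}
Specialize the $p_k$ as in the previous subsection, so that $\bh_\mu\neq0$. The
ratio $\Xi^G\bh_\mu/\bh_\mu$ is multiplicative over the components of $G$. Hence
$Q^{(r)}_\mu(\bt)/\bh_\mu$ is the sum in Lemma~\ref{lem:polymer}, where $a_S$ is
the sum of $\bt^G\Xi^G\bh_\mu/\bh_\mu$ over connected multigraphs $G$ with vertex
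set $S$ and $1\leq|G|\leq r$.

Give the edge $ij$ the weight $|t_{ij}|d(\mu_i,\mu_j)$. The edges at any one
vertex have total weight at most $\delta_r$. A connected multigraph with $s$
edges which contains $i$ can be grown from $i$ one edge at a time, with the
$l$th edge attached to one of at most $l$ vertices already present. These
multigraphs therefore have total weight at most $s!\,\delta_r^s$. By
Lemma~\ref{lem:graph},
\[
  \sum_{S\ni i}2^{|S|}|a_S|\leq C_r\sum_{s=1}^r2^{s+1}s!\,\delta_r^s.
\]
This is at most $1$ when $\delta_r$ is small, so Lemma~\ref{lem:polymer} applies.
\end{proof}

\subsection{Comparing tableaux with words}

\begin{proof}[Proof of Theorem~\ref{thm:cumulants}]
Let $c_0\coloneqq1/(512000\,C_0)$ and $Y\coloneqq c_0/\theta\geq1$. Since
$\fore(\lambda)\geq\sqrt n$, we have $\mu_1^2\leq\theta^2n\leq n/4$, so
\begin{equation}\label{eq:m.large}
  m\geq n/\mu_1\geq4\mu_1.
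\end{equation}
Each $d(\mu_i,\mu_j)$ is at least $1/(2\mu_1)$, so $\Delta_i\geq1$ for all $i$.

For $l\geq0$, let $V_l\coloneqq\{i:2^l\leq\Delta_i<2^{l+1}\}$. Introduce one
variable $t_l$ for each non-empty $V_l$. Set $t_{ij}\coloneqq t_{\max\{l,l'\}}$
when $i\in V_l$ and $j\in V_{l'}$. For $y\in\bC$, let $s_\lambda^{(y)}$ be
obtained from $s_\lambda$ by replacing $p_k$ with $y^{k-1}p_k$ for each $k\geq2$.
Consider the polynomial
\[
  Z(y,\bt)\coloneqq\big\langle s_\lambda^{(y)},Q^{(r)}_\mu(\bt)\big\rangle.
\]
For $|y|\leq Y$, Theorem~\ref{thm:schur} shows that $s_\lambda^{(y)}$ is
$C_0Y\fore(\lambda)$-stable. We have
$C_0Y\fore(\lambda)\cdot1000\mu_1=n/512$. By Lemma~\ref{lem:truncated} and
Theorem~\ref{thm:hall},
\begin{equation}\label{eq:Z}
  Z(y,\bt)\neq0\quad\text{whenever $|y|\leq Y$ and
  $|t_l|\leq\rho_l\coloneqq\delta_r2^{-l-1}$ for all $l$.}
\end{equation}
In particular, $K_{\lambda\mu}(1)=Z(1,\mathbf 0)\neq0$.

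For $1\leq s\leq r$, let $\gamma_s(y)$ be the $s$th derivative of
$\log Z(y,t,t,\ldots,t)$ at $t=0$. It is holomorphic near the disc $|y|\leq Y$. By
\eqref{eq:graphs}, $Q^{(r)}_\mu(t,\ldots,t)$ agrees with $Q'_\mu(1+t)$ through
order $t^r$. Also $s_\lambda^{(1)}=s_\lambda$ and
$s_\lambda^{(0)}=f^\lambda p_1^n/n!$. Hence $\gamma_s(1)$ and $\gamma_s(0)$ are the
factorial cumulants of $\cX_{\lambda\mu}$ and $\cY_\mu$, respectively.

Every edge carrying the variable $t_l$ meets $V_l$, and in the graphs we kept,
each vertex lies on at most $r$ edges. So $Z$ has degree at most $r|V_l|$ in
$t_l$. Factoring $Z$ as a polynomial in $t_l$ and using \eqref{eq:Z} gives
\[
  |\partial_l\log Z|\leq2r|V_l|/\rho_l
  \quad\text{whenever $|y|\leq Y$ and $|t_{l'}|\leq\rho_{l'}/2$ for all $l'$,}
\]
where $\partial_l\coloneqq\partial/\partial t_l$. By Cauchy's estimates,
\[
  |\partial_{l_1}\cdots\partial_{l_s}\log Z(y,\mathbf 0)|
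  \leq C_r|V_{l_1}|\,2^{l_1+\cdots+l_s}.
\]
Now $\gamma_s(y)$ is the sum of these derivatives over all $(l_1,\ldots,l_s)$. In
each term we may reorder the derivatives so that $l_1$ is the largest index.
For $|y|\leq Y$, this gives
\[
  |\gamma_s(y)|\leq C_r\sum_l|V_l|\,2^l\Big(\sum_{l'\leq l}2^{l'}\Big)^{s-1}
  \leq C_r\sum_i\Delta_i^s\leq C_r\sum_i\Delta_i^r.
\]
By the Schwarz lemma on the disc $|y|\leq Y$,
\[
  |\gamma_s(1)-\gamma_s(0)|\leq\frac{C_r}Y\sum_i\Delta_i^r.
\]
Both claims now follow from \eqref{eq:stirling}.
\end{proof}

\section{The variance of charge on words}\label{sec:variance}

We now show that the bound on the second cumulant in
Theorem~\ref{thm:cumulants} is nearly attained by $\cY_\mu$. No assumption on
$\mu$ is needed.

\begin{Theorem}\label{thm:variance}
For every $\eta>0$ there is $c'_\eta>0$ such that, for all partitions $\mu$,
\[
  \Var[\cY_\mu]\geq c'_\eta\,\mu_1^{-\eta}\sum_{i=1}^m\Delta_i^2.
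\]
\end{Theorem}

The idea is to delete the cells of $\mu$ in random order, so that the variance
becomes an integral over time. For each row we then find a range of times at
which its interaction with the other rows fluctuates by a constant fraction of
its size.

\subsection{Estimates for pairs of rows}

For $x\geq1$ and $a,b>0$, define
\[
  d_x(a,b)\coloneqq\frac{\min\{a,b\}}{|a-b|+x\sqrt{\min\{a,b\}}}.
\]
Thus $d_1=d$, and
\begin{equation}\label{eq:scaling}
  d_x(ta,tb)=d_{x/\sqrt t}(a,b)\qquad(0<t\leq1).
\end{equation}

\begin{Lemma}\label{lem:d}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] For integers $a,b\geq0$, we have $e(a,b)\asymp d(a,b)$.
\item[(ii)] For real $a,a'\geq1$ and $b>0$, we have
  $d(a',b)\leq C(1+|\sqrt a-\sqrt{a'}|)^4d(a,b)$.
\item[(iii)] If $a,k\geq1$ are integers and $B\sim\Bin(k,t)$ with $0<t\leq1$, then
  $\bE[e(a,B)]\asymp d(a,kt)$.
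\item[(iv)] Let $H\geq2$, $M\geq16H^2$, and $J=\bZ\cap[M,M+H\sqrt M]$. For all
  $b>0$,
  \[
    \frac1{|J|}\sum_{a\in J}d(a,b)\leq C(\log H)\,d_H(M,b).
  \]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), we may assume $a\geq b\geq1$. Writing $a!/(a+u)!$ as a beta integral in
\eqref{eq:mean} gives
\[
  e(a,b)=b\int_0^1(1-s)^{a-b+1}(1-s^2)^{b-1}\,ds.
\]
Put $f(s)=(a-b+1)s+(b-1)s^2$. The integrand is at most $e^{-f(s)}$, and it is at
least $e^{-2f(s)}$ for $s\leq1/2$. So the integral is
$\asymp1/(a-b+1+\sqrt{b-1})\asymp1/(a-b+\sqrt b)$.

For (ii), first let $b\geq1$, and put $x=\sqrt a$ and $y=\sqrt b$. Then
\[
  d(a,b)\asymp\frac{\min\{x,y\}^2}{\max\{x,y\}\,(1+|x-y|)}.
\]
Replacing $x$ with $x'\geq1$ changes each of $\min\{x,y\}$, $\max\{x,y\}$, and
$1+|x-y|$ by a factor of at most $1+|x-x'|$. If instead $b<1$, then
$d(a,b)\asymp b/x^2$, and the same reasoning applies.

For (iii), put $b=kt$. By (i) it suffices to estimate $\bE[d(a,B)]$. Suppose
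$b\geq1$. The quantity $|\sqrt B-\sqrt b|\leq|B-b|/\sqrt b$ has bounded fourth
moment, so (ii) and the symmetry of $d$ give the upper bound. With probability
at least $1-1/e-1/4$, we have $B\geq1$ and $|B-b|\leq2\sqrt b$. So (ii) gives the
lower bound as well. Now suppose $b<1$, so that $d(a,b)\asymp b/a$. We have
$d(a,1)=1/a$ and $\bP[B=1]\geq b/e$, which gives the lower bound. By (ii) we have
$d(a,B)\leq CB^2/a$, and $\bE[B^2]\leq2b$, which gives the upper bound.

For (iv), note that $J\subseteq[M,5M/4]$. If $|b-M|\geq2H\sqrt M$, then for every
$a\in J$,
\[
  d(a,b)\leq C\,\frac{\min\{M,b\}}{|M-b|}\leq Cd_H(M,b).
\]
Otherwise $M/2\leq b\leq3M/2$. In this case $d_H(M,b)\geq c\sqrt M/H$, while
\[
  \frac1{|J|}\sum_{a\in J}d(a,b)
  \leq\frac C{H\sqrt M}\sum_{a\in J}\frac M{|a-b|+\sqrt M}
  \leq\frac{C\sqrt M\log H}H.\qedhere
\]
\end{proof}

\subsection{Deleting cells at random}

For $0<t\leq1$, let $B_j(t)\sim\Bin(\mu_j,t)$ be independent for $1\leq j\leq m$.
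For integers $a\geq0$, define
\[
  g_{i,t}(a)\coloneqq\sum_{j\neq i}\bE\big[e(a,B_j(t))\big].
\]

\begin{Lemma}\label{lem:integral}
We have
\[
  \Var[\cY_\mu]\geq\frac14\sum_{i=1}^mI_i,\qquad\text{where}\qquad
  I_i\coloneqq\int_0^1\Var\big[g_{i,t}(B_i(t))\big]\,\frac{dt}t.
\]
\end{Lemma}

\begin{proof}
For a weak composition $\nu=(\nu_1,\ldots,\nu_m)$ of $N$, define $\cY_\nu$ by
sorting the parts. For $\nu_i>0$, let $\nu^i$ be $\nu$ with its $i$th entry
decreased by $1$. Let $T_i$ be the number of $j\neq i$ with $\nu_j=\nu_i$, and let
$U_i$ be uniform on $\{0,\ldots,T_i\}$. Since $W_\nu(1)$ is a multinomial
coefficient, \eqref{eq:pieri} says that $\cY_\nu$ is distributed as the
independent sum $U_i+\cY_{\nu^i}$, where $i$ is chosen with probability
$\nu_i/N$. By \eqref{eq:mean},
\[
  \nabla_i(\nu)\coloneqq\bE[\cY_\nu]-\bE[\cY_{\nu^i}]
  =\sum_{j\neq i}\big(e(\nu_i,\nu_j)-e(\nu_i-1,\nu_j)\big).
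\]
The law of total variance gives
\[
  \Var[\cY_\nu]=\sum_{i:\nu_i>0}\frac{\nu_i}N
  \Big(\Var[\cY_{\nu^i}]+\bE\big[(U_i-\nabla_i(\nu))^2\big]\Big).
\]
Moreover, minimizing over $T_i$ shows that
\[
  \bE\big[(U_i-\nabla_i)^2\big]\geq(T_i/2-\nabla_i)^2+T_i^2/12\geq\nabla_i^2/4.
\]
Put $\Phi(\nu)\coloneqq\sum_{i:\nu_i>0}\nu_i\nabla_i(\nu)^2$. Let $\nu[N]$ list
the number of cells in each row of a uniformly random set of $N$ cells of $\mu$.
Iterating the last two displays gives
\[
  \Var[\cY_\mu]\geq\frac14\sum_{N=1}^n\frac{\bE[\Phi(\nu[N])]}N
  =\frac14\int_0^1\bE\big[\Phi(B_1(t),\ldots,B_m(t))\big]\,\frac{dt}t.
\]
The equality holds because $(B_j(t))_j$, conditioned on having sum $N$, is
distributed as $\nu[N]$, and $\int_0^1\binom nNt^{N-1}(1-t)^{n-N}\,dt=1/N$.

Write $B=B_i(t)$ and $g=g_{i,t}$. Conditioning on $B$ and applying Jensen's
inequality, the $i$th term of $\bE[\Phi]$ is at least
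\[
  \bE\big[B\,(g(B)-g(B-1))^2\big]=\mu_it\,\bE\big[(g(B'+1)-g(B'))^2\big],
\]
where $B'\sim\Bin(\mu_i-1,t)$ and the term with $B=0$ is read as $0$. By the
Efron--Stein inequality \cite{ES} for the $\mu_i$ Bernoulli summands of $B$, the
variance of $g(B)$ is at most $1-t$ times the right-hand side.
\end{proof}

\subsection{Choosing a scale}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
We may assume $m\geq2$. Fix $i$ and put $k\coloneqq\mu_i$. By
Lemma~\ref{lem:integral}, it suffices to bound $I_i$ below by a constant
depending on $\eta$ times $k^{-\eta}\Delta_i^2$. For $x\geq1$, let
\[
  \phi(x)\coloneqq\sum_{j\neq i}d_x(k,\mu_j).
\]
Then $\phi(1)=\Delta_i$, the function $\phi(x)$ is decreasing, and $x\phi(x)$ is
weakly increasing. We have $g_{i,t}(0)=0$, and Lemma~\ref{lem:d}(iii) gives
\begin{equation}\label{eq:g}
  g_{i,t}(a)\asymp\sum_{j\neq i}d(a,t\mu_j)\qquad(a\geq1).
\end{equation}

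Let $H\geq2$ be a constant depending only on $\eta$, to be chosen below. Let $x$
be the first of the numbers $1,H,H^2,\ldots$ for which
\[
  x>\frac{\sqrt k}{8H}\qquad\text{or}\qquad\phi(Hx)\leq H^{-\eta}\phi(x).
\]
By minimality, $x\leq\sqrt k$ and $\phi(x)\geq x^{-\eta}\phi(1)$. Hence
$\phi(x)^2\geq k^{-\eta}\Delta_i^2$, and it remains to show that
$I_i\geq c_H\phi(x)^2$.

Suppose first that $x>\sqrt k/(8H)$. Then $\phi(\sqrt k)\geq\phi(x)/(8H)$. Let
$\frac1{4k}\leq t\leq\frac1{2k}$. Then $\bP[B_i(t)=0]\geq1/2$ and
$\bP[B_i(t)=1]\geq1/8$. Since $d(1,b)\asymp\min\{b,1/b\}$, equations \eqref{eq:g}
and \eqref{eq:scaling} give
\[
  g_{i,t}(1)\asymp\sum_{j\neq i}d(1,\mu_j/k)=\phi(\sqrt k).
\]
So $\Var[g_{i,t}(B_i(t))]\geq c_H\phi(x)^2$, and integrating over these $t$ gives
the claim.

Now suppose that $x\leq\sqrt k/(8H)$, so that $\phi(Hx)\leq H^{-\eta}\phi(x)$. Let
$\frac1{4x^2}\leq t\leq\frac1{2x^2}$, and put $M\coloneqq kt\geq16H^2$. Let $J$ be
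as in Lemma~\ref{lem:d}(iv), and let $J_0\coloneqq\bZ\cap[M,M+\sqrt M]$. For
$a\in J_0$, equation \eqref{eq:g}, Lemma~\ref{lem:d}(ii), and \eqref{eq:scaling}
give
\[
  g_{i,t}(a)\geq c\sum_{j\neq i}d(M,t\mu_j)=c\,\phi(t^{-1/2})
  \geq c\,\phi(2x)\geq c_*\phi(x),
\]
where $c_*>0$ is absolute. On the other hand, Lemma~\ref{lem:d}(iv) gives
\[
  \frac1{|J|}\sum_{a\in J}g_{i,t}(a)\leq C(\log H)\,\phi(Ht^{-1/2})
  \leq C(\log H)\,\phi(Hx)\leq CH^{-\eta}(\log H)\,\phi(x),
\]
where $C$ is absolute. Choose $H$ so that $CH^{-\eta}\log H\leq c_*/4$. Then
$g_{i,t}(a)\leq c_*\phi(x)/2$ on a subset $J_1$ containing at least half of $J$.

Since $t\leq1/2$ and $M\geq16H^2$, Stirling's formula gives
$\bP[B_i(t)=a]\geq c_H/\sqrt M$ for all $a\in J$. So $B_i(t)$ lies in each of $J_0$
and $J_1$ with probability at least $c_H$. The values of $g_{i,t}$ on these two
sets differ by at least $c_*\phi(x)/2$. Hence
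$\Var[g_{i,t}(B_i(t))]\geq c_H\phi(x)^2$, and integrating over these $t$ completes
the proof.
\end{proof}

\section{Limit laws}\label{sec:limits}

\subsection{General content}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta\coloneqq\epsilon/3$ and $S\coloneqq\sum_i\Delta_i^2$. Take
$c_\epsilon\leq c_0$, so that Theorem~\ref{thm:cumulants} applies. By
\eqref{eq:mean} and Lemma~\ref{lem:d}(i), $\kappa_1^\mu\asymp\sum_i\Delta_i$. By
Theorem~\ref{thm:variance}, $\kappa_2^\mu\geq c'_\eta\mu_1^{-\eta}S$. Hence
Theorem~\ref{thm:cumulants} gives
\[
  \left|\frac{\kappa_r^{\lambda\mu}}{\kappa_r^\mu}-1\right|
  \leq C_\epsilon\,\frac{\fore(\lambda)\mu_1^{1+\eta}}n\qquad(r=1,2),
\]
which proves the claims about the mean and variance. Decrease $c_\epsilon$ so
that the right-hand side is at most $1/2$. Then
$\kappa_2^{\lambda\mu}\geq\frac12c'_\eta\mu_1^{-\eta}S$.

It remains to show that no single $\Delta_i$ dominates. Since
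$d(a,b)\leq\sqrt{\min\{a,b\}}$, we have $\max_i\Delta_i^2\leq m^2\mu_1$. The parts
of $\mu$ lie in at most $D\coloneqq\log_2(2\mu_1)\leq\mu_1$ dyadic intervals, and
$d(\mu_i,\mu_j)\geq1/2$ for two parts in the same interval. By the
Cauchy--Schwarz inequality and \eqref{eq:m.large},
\[
  \sum_i\Delta_i\geq\frac12\left(\frac{m^2}D-m\right)\geq\frac{m^2}{4D},
  \qquad\text{so}\qquad S\geq\frac{m^3}{16D^2}.
\]
Let $r\geq3$, so that $\eta r/2\leq\epsilon(r/2-1)$. Using
Theorem~\ref{thm:cumulants} and $m\geq n/\mu_1$, we find
\[
  \frac{|\kappa_r^{\lambda\mu}|}{(\kappa_2^{\lambda\mu})^{r/2}}
  \leq C_{r,\epsilon}\,\mu_1^{\eta r/2}
    \left(\frac{\max_i\Delta_i^2}S\right)^{r/2-1}
  \leq C_{r,\epsilon}\left(\frac{\mu_1^{2+\epsilon}D^2}n\right)^{r/2-1}.
\]
Since $\fore(\lambda)\geq\sqrt n$, condition \eqref{eq:hypothesis} forces
$\mu_1^{2+2\epsilon}\leq n$. The right-hand side therefore tends to $0$, and the
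method of moments completes the proof.
\end{proof}

Corollary~\ref{cor:balanced} follows by taking $\epsilon=\delta$, since then
$\fore(\lambda)\mu_1^{1+\delta}\leq n^{1-\delta/2+o(1)}$. For
Corollary~\ref{cor:closure}, note that there are finitely many pairs
$(\lambda,\mu)$ of each size, and that \eqref{eq:hypothesis} has solutions with
$n$ arbitrarily large. Every sequence in $\bfM_{\epsilon\KF}$ thus has a
subsequence which is constant or tends to $\cN(0,1)$, and the second case
occurs.

\subsection{Rectangular content}

\begin{Lemma}\label{lem:rectangle}
Uniformly in $k$ and $m$, we have $\Var[\cY_{(k^m)}]=v_km^3/36+O(m^2k)$.
Moreover, $v_k\asymp k$.
\end{Lemma}

\begin{proof}
Put $A\coloneqq4^kk!^2/(2k)!$, $B\coloneqq27^kk!^3/(3k)!$, and
$E\coloneqq e(k,k)$. The binomial theorem gives $A=1+2E$. Let $w(G)$ be the value
of $\Xi^G\bh_\mu/\bh_\mu$ at $\bh_a=1/a!$, where $\mu=(k^m)$. By
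\eqref{eq:graphs}, $W_\mu(1+t)/W_\mu(1)=\sum_Gt^{|G|}w(G)$.

Consider the coefficient of $t^2$ in the logarithm. Pairs of disjoint edges
cancel. Terms supported on two vertices contribute $O(m^2k)$ by
Lemma~\ref{lem:graph}. Each set of three vertices contributes
\[
  T\coloneqq w(\{12,23\})+w(\{12,13\})+w(\{13,23\})-3E^2.
\]
To evaluate $T$, give each $\nu\in\bZ^3$ with sum $0$ the $S_3$-invariant weight
$k!^3/\prod_i(k+\nu_i)!$, which is $0$ if some $k+\nu_i<0$. The total weight is
$B$ by the multinomial theorem. The lattice is the disjoint union of the origin,
six root rays of weight $E$ each, and six open cones between adjacent rays. Two
adjacent cones represent the two $S_3$-orbits of cones, so together they have
weight $P\coloneqq(B-1-6E)/3$. The graph $\{12,23\}$ sums over two adjacent cones
and the ray between them. The other two graphs each sum over one of these
cones. Hence
\[
  T=2P+E-3E^2=\frac23B-\frac34A^2+\frac1{12}=\frac{v_k}{12}.
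\]
By Stirling's formula, $E=O(\sqrt k)$ and $v_k\sim(16/\sqrt3-9)\pi k$. The
variance is therefore
\[
  \gamma_2+\gamma_1=2\binom m3T+O(m^2k)=\frac{v_km^3}{36}+O(m^2k).
\]

Here $\Delta_i=(m-1)\sqrt k$. Letting $m\to\infty$ in Theorem~\ref{thm:variance}
shows that $v_k>0$ for each $k$. Since $16/\sqrt3>9$, it follows that
$v_k\asymp k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
In Theorem~\ref{thm:cumulants} we have $\theta=\fore(\lambda)/m\geq1/m$ and
$\sum_i\Delta_i^r\leq m(m\sqrt k)^r$. Together with Lemma~\ref{lem:rectangle}, the
case $r=2$ gives the formula for the variance. When $c$ is small enough, it
follows that $\kappa_2^{\lambda\mu}\asymp m^3k$. Thus
$|\kappa_r^{\lambda\mu}|/(\kappa_2^{\lambda\mu})^{r/2}\leq C_rm^{1-r/2}\to0$ for
each $r\geq3$.
\end{proof}

\begin{Remark}\label{rem:dustpan}
Outside the range \eqref{eq:hypothesis} there are many other limit laws. Recall
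Lusztig's formula \cite[III.6, Ex.~4]{Mac},
\[
  K_{\lambda\mu}(q)=\sum_{\sigma\in S_m}\sgn(\sigma)\,
  \mathcal P_q\big(\sigma(\lambda+\delta)-\mu-\delta\big),
\]
where $\delta=(m-1,\ldots,0)$ and $\mathcal P_q$ is the $q$-analogue of Kostant's
partition function. If $\lambda_1+\cdots+\lambda_j=\mu_1+\cdots+\mu_j$, then only
$\sigma\in S_j\times S_{m-j}$ contribute, and the sum factors. Stack the pairs
$(k+1,k^{a-1},k-1)$ and $(k^{a+1})$ for $k=2s-1,\ldots,3,1$, with arbitrary values
$a_1,\ldots,a_s$ of $a$. The resulting Kostka--Foulkes polynomial is
$q^s\prod_i[a_i]_q$. Hence $\overline{\bfM_{\KF}}$ contains every standardized
finite sum of independent continuous uniform variables. By \cite[\S3.3]{BS}, it
contains every standardized DUSTPAN distribution.
\end{Remark}

\section{Future work}\label{sec:future}

\begin{Problem}
Determine $\overline{\bfM_{\KF}}$. As a first case, classify the limit laws for
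arbitrary shapes $\lambda$ when $\mu_1$ is bounded.
\end{Problem}

The factor $\mu_1^\epsilon$ in \eqref{eq:hypothesis} comes from
Theorem~\ref{thm:variance}. It is absent from Theorems~\ref{thm:exponents}
and~\ref{thm:cumulants}.

\begin{Question}
Is there a constant $c>0$ such that $n\to\infty$ and $\fore(\lambda)\mu_1\leq cn$
already imply $\cX_{\lambda\mu}^*\Rightarrow\cN(0,1)$?
\end{Question}

\begin{Question}
Does a local limit theorem hold under \eqref{eq:hypothesis}? This would give
asymptotics for individual coefficients of these Kazhdan--Lusztig polynomials.
\end{Question}

\begin{Question}
Are there analogues of Theorems~\ref{thm:main} and~\ref{thm:schur} for Lusztig's
$q$-weight multiplicities in types $B$, $C$, and $D$?
\end{Question}

\end{document}
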